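\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The separable case of Scottish Book Problem 155]{A short proof of the separable case\\ of Scottish Book Problem 155}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04.}

\keywords{Scottish Book; Banach space; locally isometric mapping; reflection}


\begin{abstract}
Mori proved that a locally isometric mapping of a separable Banach space onto a Banach space preserves all distances.
We give a short, self-contained proof.
It uses the Baire category theorem and one elementary lemma, and needs neither Mankiewicz's extension theorem nor the Mazur--Ulam theorem.
\end{abstract}

\maketitle
\thispagestyle{empty}

In 1936, Mazur and Sternbach entered the following question in the Scottish Book as Problem 155 \cite{S}. We state it in present-day language.
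\begin{quote}
If a bijection between two Banach spaces preserves distances within some ball around each point, must it preserve all distances?
\end{quote}

Throughout, $X$ and $Y$ are real Banach spaces, and $B(a,r)$ is the closed ball of radius $r>0$ around $a$ in whichever space contains $a$.
By an \emph{isometry} we mean a distance-preserving mapping, not necessarily onto.
A mapping $U\colon X\to Y$ is \emph{locally isometric} if each $z\in X$ is the center of a ball $B(z,\varepsilon_z)$ on which $U$ is an isometry.

Mori \cite[Theorem 3]{Mo} answered the question affirmatively for separable $X$, without assuming injectivity.
Basso \cite{B} used bicombings to treat locally isometric mappings that are also open.
A recent preprint of Ishiki \cite{I} gives a counterexample to the unrestricted problem.
This note offers a simpler proof of Mori's theorem.

The proof in \cite{Mo} starts with the Baire category theorem, and then uses Mankiewicz's extension theorem \cite{Ma} to obtain an affine isometry that agrees with $U$ on a small ball.
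The agreement is spread in three stages: to a ball of twice the radius, by the nested sets of Mazur and Ulam \cite{MU}; to a whole ball on which $U$ is an isometry, by iterating with moving centers; and to $X$, by connectedness.
We keep the Baire argument, as well as the idea of doubling a radius by intersecting two balls \cite[Lemma 1]{Mo}.
However, we construct no affine extension.
The property that we spread is just that $U$ maps a ball \emph{onto} a ball, and we spread it only along a segment, with a fixed radius.
This yields $U(x)=nU(x/n)$ for large $n$ (after a translation), from which the theorem is immediate.

The reflection argument in the following lemma is due to Vogt \cite{Vo} and V\"ais\"al\"a \cite{Va}; see also Nica \cite{N}, and Hatori \cite[Section 2]{H} for a version on bounded symmetric sets.
What matters for us is that it requires surjectivity only on the smaller ball, and returns surjectivity on the larger one.

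\begin{lemma}\label{lem}
Let $f\colon B(a,2r)\to Y$ be an isometry, where $a\in X$ and $r>0$, and suppose that $B(f(a),r)\subset f(B(a,r))$. Then
\begin{enumerate}[\upshape(i)]
\item $f(a+2h)-f(a+h)=f(a+h)-f(a)$ whenever $\lVert h\rVert\leq r$;
\item $B(f(b),r)\subset f(B(b,r))$ whenever $b\in B(a,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After translations, $a=0$ and $f(0)=0$, so $f$ maps $B(0,r)\subset X$ onto $B(0,r)\subset Y$.

(i) Since $f$ preserves distances to $2h$, it maps
\[
C:=B(0,r)\cap B(2h,r)\quad\text{onto}\quad C':=B(0,r)\cap B(f(2h),r).
\]
Note that $h\in C$.
The reflections $\sigma(x):=2h-x$ and $\tau(y):=f(2h)-y$ map $C$ and $C'$, respectively, isometrically onto themselves.
Let $G$ be the group of all isometries of $C$ onto itself.
If $g\in G$, then $g^{-1}\sigma g\in G$ and
\[
\lVert g^{-1}\sigma g(h)-h\rVert=\lVert \sigma g(h)-g(h)\rVert=2\lVert g(h)-h\rVert.
\]
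So the set $\{\lVert g(h)-h\rVert\mid g\in G\}$ is closed under doubling.
It is bounded because $C$ is, and therefore every $g\in G$ fixes $h$.
For $g=f^{-1}\tau f$ this says $\tau f(h)=f(h)$, that is, $f(2h)=2f(h)$.

(ii) By (i) and $\lVert f(b)\rVert\leq r$, we have $f(B(0,2r))=2f(B(0,r))=B(0,2r)\supset B(f(b),r)$.
Hence each $y\in B(f(b),r)$ is of the form $f(x)$, and $\lVert x-b\rVert=\lVert y-f(b)\rVert\leq r$.
\end{proof}

We can now prove Mori's theorem.

\begin{theorem}\label{thm}
If $X$ is separable, then every locally isometric surjection $U\colon X\to Y$ is an isometry.
\end{theorem}
\begin{proof}
By separability, $X$ is covered by countably many closed balls on each of which $U$ is an isometry.
Their images cover $Y$, and are complete, hence closed.
By the Baire category theorem, one of these balls, say $A$, contains a point $a$ such that $U(a)$ is interior to $U(A)$.
After translations, $a=0$ and $U(0)=0$.
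Then $U$ preserves norms on $A$, so
\begin{equation}\label{start}
B(0,r)\subset U(B(0,r))\quad\text{for all sufficiently small } r>0.
\end{equation}

Fix $x\in X$.
Since the segment $[0,x]$ is compact, there is an $r>0$, as small as \eqref{start} requires, such that $U$ is an isometry on $B(z,2r)$ for every $z\in[0,x]$.
(Cover the segment by finitely many balls $B(z_i,\varepsilon_{z_i}/2)$ and take $r\leq\min_i\varepsilon_{z_i}/4$.)
Let $n$ be any positive integer with $\lVert x\rVert/n\leq r$, and put $h:=x/n$.
Induction on $k$, starting from \eqref{start} and using Lemma \ref{lem}(ii), gives
\[
B(U(kh),r)\subset U(B(kh,r))\qquad(k=0,1,\dots,n).
\]
Thus Lemma \ref{lem}(i) applies at each point $kh$, and shows that $U(0),U(h),\dots,U(nh)$ is an arithmetic progression.
As $U(0)=0$, we conclude that
\begin{equation}\label{scale}
U(x)=nU(x/n)\quad\text{for all sufficiently large } n.
\end{equation}

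Given $x,x'\in X$, take $n$ so large that \eqref{scale} holds for both points and that $x/n,x'/n\in B(0,\varepsilon_0)$.
Then
\[
\lVert U(x)-U(x')\rVert=n\lVert U(x/n)-U(x'/n)\rVert=\lVert x-x'\rVert.\qedhere
\]
\end{proof}

\begin{remark}
Separability, completeness and surjectivity served only to obtain \eqref{start}.
The same proof therefore shows that a locally isometric mapping $U$ between arbitrary real normed spaces is an isometry as soon as it is open at one point $a$, meaning that it sends each neighborhood of $a$ to a neighborhood of $U(a)$.
This includes the case of a bijection with continuous inverse, which Mazur and Sternbach mention in their entry and which is proved in \cite[Corollary 1.3]{B}.
\end{remark}

\begin{thebibliography}{MU}

\bibitem[B]{B}
G. Basso, \emph{On a problem of Mazur and Sternbach}, arXiv:2308.08400 (2023).

\bibitem[H]{H}
O. Hatori, \emph{A local Mazur--Ulam theorem}, arXiv:0905.1050 (2009).

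\bibitem[I]{I}
Y. Ishiki, \emph{A counterexample to Scottish Book Problem 155}, arXiv:2609.29665 (2026).

\bibitem[Ma]{Ma}
P. Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

\bibitem[MU]{MU}
S. Mazur and S. Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

\bibitem[Mo]{Mo}
M. Mori, \emph{On the Scottish Book Problem 155 by Mazur and Sternbach}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 813--816; arXiv:2308.03339.

\bibitem[N]{N}
B. Nica, \emph{The Mazur--Ulam theorem}, Expo. Math. \textbf{30} (2012), 397--398.

\bibitem[S]{S}
R. D. Mauldin (ed.), \emph{The Scottish Book}, second edition, Birkh\"auser/Springer, Cham, 2015.

\bibitem[Va]{Va}
J. V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem}, Amer. Math. Monthly \textbf{110} (2003), 633--635.

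\bibitem[Vo]{Vo}
A. Vogt, \emph{Maps which preserve equality of distance}, Studia Math. \textbf{45} (1973), 43--48.

\end{thebibliography}

\end{document}
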